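\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ms}{\mathbb{M}^n_{\rm sym}}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mixed boundary conditions by density of smooth stresses]{Mixed boundary conditions in dynamic perfect plasticity by density of smooth stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

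\begin{abstract}
Babadjian and Llerena obtained the solution of dynamic perfect plasticity with mixed boundary conditions as a limit of solutions with dissipative boundary conditions. We give a shorter proof, in which the limit is taken in a variational inequality for the stress. The one delicate point is the density of smooth admissible stresses, which we get by sliding the stress along the boundary. The Dirichlet, Neumann and three-dimensional mixed cases of their theorem are proved in full. The two-dimensional mixed case is proved with one exception: an anisotropic elasticity set containing a half-line of uniaxial stresses tangent to the boundary, at a Dirichlet--Neumann junction near which the body is not convex. The proof also applies to new three-dimensional cases, including the Mohr--Coulomb model.
\end{abstract}

\maketitle

\section{Introduction}

A perfectly plastic body deforms reversibly while its stress stays in the interior of a closed convex set $\K$ of symmetric matrices, and it may acquire permanent strain when the stress lies on $\partial\K$. For small deformations of a body $\Om\subset\R^n$, $n=2,3$, under a load $f$, the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$ solve
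\begin{equation}\label{eq:system}
\ddot u-\Div\sigma=f,\qquad Eu=e+p,\qquad \sigma=\mathbf Ae\in\K,\qquad H(\dot p)=\sigma:\dot p .
\end{equation}
Here $\mathbf A$ is Hooke's tensor and $H$ is the support function of $\K$. The last equation is the flow rule. For metals, $\K$ is usually a \emph{cylinder} $K_D\oplus\R\,{\rm Id}$ over a compact set $K_D$ of trace free matrices. For soils it is often a cone.

The Dirichlet problem for \eqref{eq:system} was solved in \cite{AL} for cylinders and in \cite{BMo} for general $\K$, and mixed conditions for cylinders were treated in \cite{DS}. Babadjian and Crismale \cite{BC} solved \eqref{eq:system} under a relaxed form of the dissipative condition $S\dot u+\sigma\nu=0$, with $S$ positive definite. Extending the scalar analysis of \cite{BM}, Babadjian and Llerena \cite{BL} split $\partial\Om$ into two parts $\Gamma_D$, $\Gamma_N$ and their interface $\Sigma$, and took
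\begin{equation}\label{eq:s}
S=s_\lambda{\rm Id},\qquad s_\lambda:=\lambda\mathbf 1_{\Gamma_D}+\lambda^{-1}\mathbf 1_{\Gamma_N}.
\end{equation}
Their main result \cite[Theorem 4.2]{BL} states that, as $\lambda\to\infty$, the solutions of \cite{BC} converge to the unique solution of the mixed problem in four cases:
\begin{itemize}
\item[(i)] $\partial\Om=\Gamma_D$;
\item[(ii)] $\partial\Om=\Gamma_N$;
\item[(iii)] $n=2$ and $\Sigma$ is finite;
\item[(iv)] $n=3$ and $\K$ is a cylinder.
\end{itemize}
They pass to the limit in the energy balance. One inequality requires a lower semicontinuity theorem for the bulk and boundary dissipations, proved by Moreau--Yosida approximation and Reshetnyak's theorem, and then a representation formula for the dissipation in time. The other requires the convexity inequality $H(\dot p)\ge[\sigma:\dot p]$. This is obtained away from $\Sigma$ by approximating both stresses and displacements, and on $\Sigma$ by adapting arguments of \cite{FG} and \cite{KT}.

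We approximate only the stress, and we never take the limit of the dissipation. The flow rule says that $\sigma(t)$ maximizes the linear form
$$\tau\mapsto-\int_\Om\big(\tau:\dot e(t)+\dot u(t)\cdot\Div\tau\big)\,dx$$
among admissible stresses. If $\tau$ is smooth and vanishes near $\overline{\Gamma_N}$, the solutions of \cite{BC} satisfy the corresponding inequality up to an error $O(1/\lambda)$, and this inequality is stable under weak convergence. It remains to show that such $\tau$ are dense. To do so we slide a given stress along the boundary by a distance $\eps$, so that its traction free zone covers $\Sigma$, and we average over the slides. On a curved boundary this violates the constraint by $\eps$ times an average of the stress. The shape of $\K$ bounds that average by an average of the traction, which the divergence controls.

Several ingredients are classical. Variational inequalities for the stress go back to \cite{DL,J}, and the way we pass to the limit in them is standard for monotone problems. Translation and mollification of constrained stresses is used in \cite[Lemma 2.3]{DMDSM}, and tangential mollification in \cite{LP}. Without a constraint, density theorems under partial boundary conditions can be found in \cite{Do,Li}. The compactness step, the use of Ne\v cas' lemma and the final uniqueness computation are as in \cite{BL}.

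Our result falls short of \cite[Theorem 4.2]{BL} in one respect. We prove (i), (ii) and (iv) in full. We prove (iii) unless there is a point $x\in\Sigma$, with tangent vector $\mathbf t$, for which the following three things happen together:
\begin{equation}\label{eq:exception}
\begin{gathered}
\Om\text{ is not convex near }x,\qquad \K\text{ is not isotropic},\\
\K\text{ contains one of the half-lines }\pm[0,\infty)\,\mathbf t\otimes\mathbf t .
\end{gathered}
\end{equation}
For that configuration we have no proof independent of \cite{BL} (see Remark \ref{rem:missing}). On the other hand, we obtain three-dimensional cases that \cite{BL} does not cover: the Mohr--Coulomb model, and every $\K$ when $\partial\Om$ is flat near $\Sigma$.

Section 2 fixes the notation. Section 3 relates the flow rule to the variational inequality and proves the density result. Section 4 contains the convergence theorem, Theorem \ref{thm:main}, and its proof.

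\section{Notation and preliminaries}

\subsection{Linear algebra}
Throughout, $n\in\{2,3\}$. We write $x=(x',x_n)$, and $\be_1,\dots,\be_n$ is the canonical basis. The space $\Ms$ of symmetric matrices carries the scalar product $\xi:\eta=\tr(\xi\eta)$. The trace free part of $\xi$ is $\xi_D$, and $a\odot b=(a\otimes b+b\otimes a)/2$. Target spaces are omitted from function spaces when they are clear.

\subsection{Measures}
For $X$ locally compact, $\mathcal M(X)$ is the space of bounded Radon measures, the dual of $C_0(X)$. If $H:\Ms\to[0,\infty]$ is a support function and $q\in\mathcal M(X;\Ms)$, then $H(q):=H(dq/d|q|)\,|q|$. A Lipschitz map $p:[0,T]\to\mathcal M(X)$ has a weak* derivative $\dot p(t)$ for a.e.\ $t$, and $|p(t)-p(s)|(X)\le\int_s^t|\dot p|(X)$ for $s\le t$ (see \cite[Appendix]{DMDSM}).

\subsection{Functional spaces}
Let $\Om$ be a bounded Lipschitz open set. The space $BD(\Om)$ consists of the $v\in L^1(\Om;\R^n)$ whose symmetric gradient $Ev$ is a bounded measure. It has a bounded trace operator into $L^1(\partial\Om)$, and (see \cite{Tem,Bab})
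\begin{equation}\label{eq:green}
\int_\Om\tau:dEv+\int_\Om v\cdot\Div\tau\,dx=\int_{\partial\Om}\tau\nu\cdot v\,d\Hn\qquad\text{for all }\tau\in C^1(\overline\Om;\Ms).
\end{equation}

The Hilbert space $H(\Div,\Om)$ consists of the $\sigma\in L^2(\Om;\Ms)$ with $\Div\sigma\in L^2$. A bar over a function denotes its extension by zero to $\R^n$. The normal trace $\sigma\nu\in H^{-1/2}(\partial\Om)$ vanishes on a relatively open set $\Gamma\subset\partial\Om$ exactly when
\begin{equation}\label{eq:zeroext}
\Div\overline\sigma=\overline{\Div\sigma}\quad\text{in }\R^n\setminus(\partial\Om\setminus\Gamma).
\end{equation}
We also use Ne\v cas' lemma in the following form \cite[Proposition 2.10]{AG}: if $1<m<\infty$, a distribution on $\Om$ whose gradient is in $W^{-1,m}(\Om)$ belongs to $L^m(\Om)$.

\section{Duality between stress and plastic strain}

\noindent$(H_1)$ {\bf The reference configuration.} The set $\Om\subset\R^n$ is bounded, open and of class $C^3$. Its boundary is the disjoint union of two relatively open sets $\Gamma_D$, $\Gamma_N$ and of their common relative boundary $\Sigma$, which is a (possibly empty) $C^3$ submanifold of dimension $n-2$.

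\smallskip
\noindent$(H_2)$ {\bf The elasticity set.} The set $\K\subset\Ms$ is closed and convex, and contains the closed ball $\overline B(0,r)$ for some $r>0$. Its support function $H(\eta):=\sup_{\xi\in\K}\xi:\eta$ therefore satisfies $H(\eta)\ge r|\eta|$.

\smallskip
We use three convex sets of stresses:
\begin{gather*}
\mathcal K:=\{\sigma\in H(\Div,\Om):\sigma\in\K\text{ a.e.}\},\qquad
\mathcal K_0:=\{\sigma\in\mathcal K:\sigma\nu=0\text{ on }\Gamma_N\},\\
\T:=\{\tau\in C_c^\infty(\R^n\setminus\overline{\Gamma_N};\Ms):\tau\in\K\text{ everywhere}\}.
\end{gather*}
Let $\overline\T\subset\mathcal K_0$ be the closure in $H(\Div,\Om)$ of the restrictions to $\Om$ of elements of $\T$. The density property we are after is
\begin{equation}\label{eq:D}
\overline\T=\mathcal K_0.\tag{D}
\end{equation}

The set $\mathcal A_0$ of kinematically admissible triples consists of the $(v,\eta,q)\in(BD\cap L^2)(\Om)\times L^2(\Om;\Ms)\times\mathcal M(\Om\cup\Gamma_D;\Ms)$ with $Ev=\eta+q$ in $\Om$ and $q=-v\odot\nu\,\Hn$ on $\Gamma_D$. For $v,\eta\in L^2(\Om)$, define a continuous linear form on $H(\Div,\Om)$ by
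$$L_{v,\eta}(\tau):=-\int_\Om(\tau:\eta+v\cdot\Div\tau)\,dx .$$
By \eqref{eq:green}, a triple $(v,\eta,q)\in L^2\times L^2\times\mathcal M(\Om\cup\Gamma_D)$ belongs to $\mathcal A_0$ if and only if
\begin{equation}\label{eq:A0}
L_{v,\eta}(\tau)=\int_{\Om\cup\Gamma_D}\tau:dq\qquad\text{for all }\tau\in C_c^\infty(\R^n\setminus\overline{\Gamma_N};\Ms).
\end{equation}
For such a triple we have the classical formula (cf.\ \cite{GS})
\begin{equation}\label{eq:sup}
\sup_{\tau\in\T}L_{v,\eta}(\tau)=H(q)(\Om\cup\Gamma_D).
\end{equation}
Indeed, $\le$ follows from \eqref{eq:A0}. By monotone convergence and inner regularity, the right-hand side is the supremum of the finite sums $\sum_j\xi_j:q(F_j)$, with $\xi_j\in\K$ and $F_j\subset\Om\cup\Gamma_D$ compact and disjoint. Each such sum is approached by taking $\tau=\sum_j\chi_j\xi_j\in\T$, where the cut-off functions $\chi_j$ have disjoint supports shrinking to $F_j$.

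The following pairing is the one used in \cite{BL}, after \cite{KT,FG}.

\begin{definition}\label{def:pairing}
For $\sigma\in\mathcal K_0$ and $(v,\eta,q)\in\mathcal A_0$, the distribution $[\sigma:q]$ on $\R^n$ is given by
$$\langle[\sigma:q],\varphi\rangle:=L_{v,\eta}(\varphi\sigma)=-\int_\Om\big(\varphi\,\sigma:\eta+\varphi\,v\cdot\Div\sigma+\sigma:(v\odot\nabla\varphi)\big)\,dx .$$
We say that $H(q)=[\sigma:q]$ in $\mathcal M(\Om\cup\Gamma_D)$ if the measure $H(q)$ is finite and $\langle[\sigma:q],\varphi\rangle=\int_{\Om\cup\Gamma_D}\varphi\,dH(q)$ for all $\varphi\in C_c^\infty(\R^n)$.
\end{definition}

\begin{proposition}\label{prop:VI}
Assume \eqref{eq:D}, and let $\sigma\in\mathcal K_0$ and $(v,\eta,q)\in\mathcal A_0$. Then $H(q)=[\sigma:q]$ in $\mathcal M(\Om\cup\Gamma_D)$ if and only if
\begin{equation}\label{eq:VI}
L_{v,\eta}(\tau)\le L_{v,\eta}(\sigma)\qquad\text{for all }\tau\in\mathcal K_0 .
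\end{equation}
\end{proposition}

\begin{proof}
Write $L=L_{v,\eta}$. By \eqref{eq:D} and \eqref{eq:sup}, condition \eqref{eq:VI} means that $L(\sigma)=H(q)(\Om\cup\Gamma_D)$. This follows from $H(q)=[\sigma:q]$ by taking $\varphi=1$ on $\overline\Om$. Conversely, assume it, and let $\varphi\in C_c^\infty(\R^n;[0,1])$. Choose $\tau_j\in\T$ converging to $\sigma$, and apply \eqref{eq:A0} to $\varphi\tau_j$ and $(1-\varphi)\tau_j$. In the limit,
$$L(\varphi\sigma)\le\int\varphi\,dH(q),\qquad L((1-\varphi)\sigma)\le\int(1-\varphi)\,dH(q).$$
The sum of these inequalities is an equality, so both are equalities. Such $\varphi$ span $C_c^\infty(\R^n)$.
\end{proof}

\subsection{Pure Dirichlet or pure Neumann boundary conditions}

Membership of $\overline\T$ is a local property.

\begin{lemma}\label{lem:local}
Let $\sigma\in\mathcal K_0$. Suppose that for each $x_0\in\overline\Om$ there is $\zeta\in C_c^\infty(\R^n;[0,1])$, equal to $1$ near $x_0$, with $\zeta\sigma\in\overline\T$. Then $\sigma\in\overline\T$.
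\end{lemma}

\begin{proof}
Choose finitely many such $\zeta_i$, and smooth $\chi_i\ge0$ supported in $\{\zeta_i=1\}$ such that $\sum_i\chi_i\le1$, with equality on $\overline\Om$. If $\tau_i^j\in\T$ tends to $\zeta_i\sigma$, then $\sum_i\chi_i\tau_i^j$ tends to $\sigma$. It belongs to $\T$ because $\K$ is convex and contains $0$.
\end{proof}

\begin{lemma}\label{lem:easy}
If $\sigma\in\mathcal K$ and $\sigma\nu=0$ on a relatively open set $\Gamma\supset\overline{\Gamma_N}$, then $\sigma\in\overline\T$. In particular, \eqref{eq:D} holds when $\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, we may assume that $\sigma$ is supported in a small ball centered at $x_0\in\overline\Om$. Translates and mollifications of $\overline\sigma$ take values in $\K$. If $x_0\in\Om$, we just mollify. If $x_0\in\Gamma$, then $\overline\sigma\in H(\Div,\R^n)$ by \eqref{eq:zeroext}, and translation by $-\eps\nu(x_0)$ moves its support into $\Om$. If $x_0\in\partial\Om\setminus\Gamma$, the support stays away from $\overline{\Gamma_N}$, and translation by $\eps\nu(x_0)$ moves the support of $\Div\overline\sigma-\overline{\Div\sigma}$ off $\overline\Om$. In the last two cases, mollifying at a scale much smaller than $\eps$ gives elements of $\T$ which tend to $\sigma$ in $H(\Div,\Om)$.
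\end{proof}

\subsection{Mixed boundary conditions}

We call $\K$ \emph{isotropic} if $R\K R^T=\K$ for every rotation $R$. We call $\K$ \emph{transversal} to a unit vector $\nu$ if it contains no half-line $[0,\infty)\xi$ with $\xi\ne0$ and $\xi\nu=0$. In that case there is $C_0$ such that
\begin{equation}\label{eq:transv}
|\xi|\le C_0(1+|\xi\nu|)\qquad\text{for all }\xi\in\K .
\end{equation}
Indeed, if $\xi_j\in\K$ and $|\xi_j|>j(1+|\xi_j\nu|)$, any limit point of $\xi_j/|\xi_j|$ generates such a half-line. Bounded sets and cylinders are transversal to every $\nu$.

\smallskip
\noindent$(H_\Sigma)$ {\bf The interface.} At each $x_0\in\Sigma$, one of the following holds:
\begin{itemize}
\item[(a)] $n=3$ and $\K$ is a cylinder;
\item[(b)] $n=2$ and $\K$ is transversal to $\nu(x_0)$;
\item[(c)] $n=2$, and either $\Om$ is convex near $x_0$ or $\K$ is isotropic;
\item[(d)] $n=3$, and either $\partial\Om$ is flat near $x_0$, or $\K$ is transversal to $\nu(x_0)$ and contains a nonempty open cone with vertex $0$.
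\end{itemize}

This hypothesis is void in cases (i) and (ii), and (a) is case (iv). Conditions (b) and (c) cover case (iii) apart from \eqref{eq:exception}. Condition (d) goes beyond \cite{BL}. It holds for the Mohr--Coulomb set, whose half-lines are generated by negative definite matrices, among them all matrices close to $-{\rm Id}$.

\begin{proposition}\label{prop:density}
Under $(H_1)$, $(H_2)$ and $(H_\Sigma)$, property \eqref{eq:D} holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:easy}, it suffices to treat $\sigma\in\mathcal K_0$ supported in a ball $B_\varrho$ centered at $x_0\in\Sigma$, with $\varrho$ as small as we wish. Choose orthonormal coordinates in which $x_0=0$ and, near $0$,
$$\Om=\{x_n>h(x')\},\qquad\Gamma_N=\partial\Om\cap\{\gamma(x')>0\}.$$
Here $h\in C^3$, $h(0)=0$, $\nabla h(0)=0$ and $|\nabla^2h|\le\kappa$, with $\kappa$ independent of $\varrho$. Moreover $\gamma=x_1$ if $n=2$, and $\gamma=x_1-g(x_2)$ with $|g'|\le1/2$ if $n=3$. Below, $\eps$ is small compared with $\varrho$, so that all the fields we construct vanish outside $B_{2\varrho}$. Constants do not depend on $\eps$ or $x$.

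\medskip
\noindent\emph{Step 1: Sliding along the boundary.} For small $z\in\R^{n-1}$, the map
$$\Phi_z(x):=\big(x'+z,\ x_n+h(x'+z)-h(x')\big)$$
preserves volume and, near $0$, preserves $\Om$. The inverse of its Jacobian matrix is
$$M_z={\rm Id}-\be_n\otimes b_z,\qquad b_z(x'):=\big(\nabla h(x'+z)-\nabla h(x'),0\big).$$
Set $\sigma^z:=M_z(\sigma\circ\Phi_z)M_z^T$. A change of variables gives Piola's identity $\Div\big((\sigma\circ\Phi_z)M_z^T\big)=(\Div\sigma)\circ\Phi_z$. Since $M_z\to{\rm Id}$ in $C^1$, it follows that $\sigma^z\to\sigma$ in $H(\Div,\Om)$ as $z\to0$. The same identity for $\overline\sigma$, together with \eqref{eq:zeroext}, shows that $\sigma^z\nu=0$ on $\Phi_z^{-1}(\Gamma_N)$.

Let $Z\subset\R^{n-1}$ be the closed ball of center $\be_1$ and radius $1/2$, and let $\rho$ be a smooth probability density supported in $Z$. Define
$$\sigma_\eps:=\int\rho(z)\,\sigma^{\eps z}\,dz,\qquad\tilde\sigma_\eps:=\int\rho(z)\,\sigma\circ\Phi_{\eps z}\,dz .$$
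For $z\in Z$ we have $\gamma(x'+\eps z)\ge\gamma(x')+\eps/4$. Hence
\begin{equation}\label{eq:slide}
\sigma_\eps\to\sigma\text{ in }H(\Div,\Om),\qquad\sigma_\eps\nu=0\text{ on }\Gamma_\eps:=\partial\Om\cap\{\gamma>-\eps/4\},\qquad\tilde\sigma_\eps\in\K\text{ a.e.}
\end{equation}
In particular $\sigma_\eps\nu$ vanishes near $\overline{\Gamma_N}$. If $\partial\Om$ is flat near $0$, then $\sigma_\eps=\tilde\sigma_\eps$ and Lemma \ref{lem:easy} ends the proof. In Steps 2 and 3 we assume that $\K$ is transversal to $\nu(0)=-\be_n$.

\medskip
\noindent\emph{Step 2: The traction controls $\sigma_\eps-\tilde\sigma_\eps$.} Let $\Lambda$ be the set of $1$-Lipschitz functions on $\R^{n-1}$ supported in $Z$, and let $N(x):=(-\nabla h(x'),1)$. For a.e.\ $x\in\Om\cap B_{2\varrho}$, the function $z\mapsto\sigma(\Phi_{\eps z}(x))$ is integrable on $Z$. For such $x$ we set
$$A_k(x):=\int k(z)\,\sigma(\Phi_{\eps z}(x))\,dz,\qquad G_k(x):=\int k(z)\,(\sigma N)(\Phi_{\eps z}(x))\,dz,$$
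and we introduce the finite quantities
$$m_\eps(x):=\eps\sup_{k\in\Lambda}|A_k(x)|,\qquad\mu_\eps(x):=\eps\sup_{k\in\Lambda}|G_k(x)| .$$
Fix $x$. Each entry of $\sigma_\eps(x)-\tilde\sigma_\eps(x)$ is a finite sum of entries of matrices $\pm A_k(x)$, where $k$ is the product of $\rho(z)$ with one or two components of $b_{\eps z}(x')$. These kernels are $C\eps$-Lipschitz in $z$, so $|\sigma_\eps-\tilde\sigma_\eps|\le Cm_\eps$.

If $k\in\Lambda$ is nonnegative, then $\int k\le1$, and so $A_k(x)\in\K$. Moreover
$$A_k\be_n=G_k+\sum_{i<n}A_{k_i}\be_i,\qquad k_i(z):=k(z)\,\partial_ih(x'+\eps z),$$
and each $k_i$ is $3\kappa\varrho$-Lipschitz. Applying \eqref{eq:transv} to $A_{k^+}$ and $A_{k^-}$ for an arbitrary $k\in\Lambda$, we get
$$m_\eps\le2C_0\big(\eps+\mu_\eps+6\kappa\varrho\,m_\eps\big).$$
We choose $\varrho$ so that $24C_0\kappa\varrho\le1$. The last term is then absorbed, and
\begin{equation}\label{eq:error}
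|\sigma_\eps-\tilde\sigma_\eps|\le C_1(\eps+\mu_\eps)\quad\text{a.e.\ in }\Om .
\end{equation}

\medskip
\noindent\emph{Step 3: The divergence controls the traction. Cases {\rm(a)} and {\rm(b)}.} In the variables $y=(x',x_n-h(x'))$, the map $\Phi_z$ is the translation by $(z,0)$, and
\begin{equation}\label{eq:flat}
\partial_{y_n}(\sigma N)=\Div\sigma-\sum_{i<n}\partial_{y_i}(\sigma\be_i).
\end{equation}
Thus, when $G_k$ is differentiated, every derivative of $\sigma$ other than $\Div\sigma$ is tangential. It can be moved onto $k$ at the cost of a factor $1/\eps$. This gives, for all $k\in\Lambda$,
\begin{equation}\label{eq:G}
|G_k|+\eps|\nabla G_k|\le Cw_\eps,\qquad w_\eps:=\int_Z\big(|\sigma|+\eps|\Div\sigma|\big)\circ\Phi_{\eps z}\,dz .
\end{equation}
The supremum defining $\mu_\eps$ may be restricted to a countable uniformly dense subset of $\Lambda$. We apply the inequality $\eps|G(0)|\le\int_0^\eps(|G|+\eps|G'|)$ on vertical segments, then a change of variables and H\"older's inequality. With $Q:=\Om\cap B(x,C\eps)$, we find for a.e.\ $x$
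\begin{align*}
\mu_\eps(x)\le C\int_0^\eps w_\eps(x+t\be_n)\,dt&\le C\eps^{1-n}\int_Q\big(|\sigma|+\eps|\Div\sigma|\big)\\
&\le C\|\sigma\|_{L^n(Q)}+C\eps^{2-n/2}\|\Div\sigma\|_{L^2(\Om)} .
\end{align*}
Now $\sigma\in L^n(\Om)$. This is obvious in case (b). In case (a), $\sigma_D$ is bounded, so $\frac13\nabla\tr\sigma=\Div\sigma-\Div\sigma_D\in W^{-1,3}(\Om)$ and Ne\v cas' lemma applies. Consequently $\delta_\eps:=C_1(\eps+\|\mu_\eps\|_\infty)\to0$. By \eqref{eq:error},
$$\sigma_\eps\in\K+\overline B(0,\delta_\eps)\subset(1+\delta_\eps/r)\K\quad\text{a.e.}$$
By \eqref{eq:slide} and Lemma \ref{lem:easy}, the fields $(1+\delta_\eps/r)^{-1}\sigma_\eps$ belong to $\overline\T$, and they converge to $\sigma$.

\medskip
\noindent\emph{Step 4: Case {\rm(c)}.} Here a rigid motion can replace the slide. Let $R$ be the counterclockwise rotation of angle $\theta$, where $\theta=0$ if $h$ is convex and $\theta=2\kappa\eps$ otherwise. In both cases $R\K R^T=\K$. Near $0$, the motion $\Psi(y):=Ry+(-\eps,c_\eps)$ maps $\Om$ onto a set $\{x_2>h_\eps(x_1)\}$. We choose $c_\eps$ so that $h_\eps=h$ at $x_1=-\eps/2$. Then $c_\eps\to0$.

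The function $h_\eps-h$ is nondecreasing for $|x_1|<2\varrho$. This is clear if $h$ is convex. Otherwise, let $x=\Psi(y)$ with $y\in\partial\Om$. Then $|x_1-y_1|\le\eps+\theta|y|$, and $\kappa|y|\le1/2$ if $\varrho$ is small. Therefore
$$h_\eps'(x_1)=\tan\big(\theta+\arctan h'(y_1)\big)\ge\theta+h'(y_1)\ge h'(x_1)+\theta-\kappa(\eps+\theta|y|)\ge h'(x_1).$$

The field $\tau_\eps:=R(\overline\sigma\circ\Psi^{-1})R^T$ takes values in $\K$, and its divergence equals $R(\overline{\Div\sigma})\circ\Psi^{-1}$ outside $\Psi(\overline{\Gamma_D})$. Near $0$, this last set is the graph of $h_\eps$ over $\{x_1\le-\eps\}$. There $h_\eps\le h$, so it does not meet $\Om$. Hence $\tau_\eps\in\mathcal K$ and $\tau_\eps\to\sigma$ in $H(\Div,\Om)$. In $\{x_1>-\eps/2\}$ we have $h_\eps\ge h$, so there $\tau_\eps$ vanishes outside $\Om$, and $\tau_\eps\nu=0$ by \eqref{eq:zeroext}. Lemma \ref{lem:easy} gives $\tau_\eps\in\overline\T$.

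\medskip
\noindent\emph{Step 5: Case {\rm(d)}.} This step is not needed for cases (i)--(iv). The flat case was settled in Step 1. In the other case, \eqref{eq:error} and \eqref{eq:G} are available, and there is $\xi_0$ such that $\K+t\overline B(\xi_0,1)\subset\K$ for all $t\ge0$. By \eqref{eq:error},
$$\hat\sigma_\eps:=\sigma_\eps+C_1\mu_\eps\xi_0\in(1+C_1\eps/r)\K\quad\text{a.e.}$$
Identity \eqref{eq:flat} holds for $\overline\sigma$ across $\Gamma_N$, so each $G_k$ has zero trace on $\Gamma_\eps$. This property and the bound \eqref{eq:G} pass to maxima of finitely many $|G_k|$, and then to their supremum. Since $w_\eps$ is bounded in $L^2$, the functions $\mu_\eps$ vanish on $\Gamma_\eps$ and tend weakly to $0$ in $H^1(\Om)$. By Lemma \ref{lem:easy}, $(1+C_1\eps/r)^{-1}\hat\sigma_\eps\in\overline\T$. These fields converge weakly to $\sigma$, and the closed convex set $\overline\T$ is weakly closed.
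\end{proof}

\begin{remark}\label{rem:missing}
We have not proved \eqref{eq:D} in the configuration \eqref{eq:exception}. It would follow from the convexity inequality stated in \cite[Proposition 3.3]{BL}. Indeed, every continuous linear form on $H(\Div,\Om)$ is some $L_{v,\eta}$. If it is bounded above on $\T$, then \eqref{eq:A0} holds for a bounded measure $q$, by $(H_2)$ and Riesz' theorem. The convexity inequality and \eqref{eq:sup} then give $\sup_{\mathcal K_0}L_{v,\eta}\le\sup_\T L_{v,\eta}$, and the Hahn--Banach theorem yields \eqref{eq:D}. The proof of that inequality in \cite{BL} uses an approximation of displacements for which the reader is referred to \cite{FG}, where $\K$ is a cylinder. We were unable to carry out this approximation for a general unbounded $\K$, and we do not rely on it.
\end{remark}

\section{Dynamic elasto-plasticity}

\subsection{The model with dissipative boundary conditions}
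The remaining hypotheses are those of \cite{BL}.

\smallskip
\noindent$(H_3)$ {\bf Hooke's law.} The linear map $\mathbf A:\Ms\to\Ms$ is symmetric and positive definite. It is taken isotropic, as in Theorem \ref{thm:BC} below.

\smallskip
\noindent$(H_4)$ {\bf The load.} $f\in H^1(0,T;L^2(\Om;\R^n))$.

\smallskip
\noindent$(H_5)$ {\bf The initial data.} We are given $u_0\in H^1(\Om)$, $v_0\in H^2(\Om)$ and $e_0,p_0\in L^2(\Om)$ with $Eu_0=e_0+p_0$ and $\sigma_0:=\mathbf Ae_0\in H^2(\Om)$. They satisfy $v_0=0$ on $\Gamma_D$, $\sigma_0\nu=0$ on $\Gamma_N$, and $\sigma_0+B(0,r_0)\subset\K$ in $\Om$ for some $r_0>0$.

\smallskip
With $s_\lambda$ as in \eqref{eq:s}, we consider for large $\lambda$ any data $(v_0^\lambda,\sigma_0^\lambda)\in H^2(\Om)\times\mathcal K$ such that
\begin{equation}\label{eq:data}
s_\lambda v_0^\lambda+\sigma_0^\lambda\nu=0\text{ on }\partial\Om,\qquad(v_0^\lambda,\sigma_0^\lambda)\to(v_0,\sigma_0)\text{ in }H^2(\Om)\times H(\Div,\Om).
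\end{equation}
The data used in \cite{BL} are of this kind. An explicit variant of them is obtained by extending $\nu$ to a $C^2$ field on $\overline\Om$ and setting
$$v_0^\lambda:=v_0-\lambda^{-1}\sigma_0\nu,\qquad\sigma_0^\lambda:=\sigma_0+\lambda^{-1}\big((v_0\cdot\nu)\,\nu\otimes\nu-2v_0\odot\nu\big).$$
Then $\sigma_0^\lambda\nu=\sigma_0\nu-\lambda^{-1}v_0$ on $\partial\Om$, which gives \eqref{eq:data}. Also $\sigma_0^\lambda\in\mathcal K$ for large $\lambda$, because $H^2(\Om)\subset L^\infty(\Om)$.

Set $e_0^\lambda:=\mathbf A^{-1}\sigma_0^\lambda$, $p_0^\lambda:=Eu_0-e_0^\lambda$ and
$$\psi_\lambda(x,z):=\inf_{w\in\R^n}\Big\{\tfrac12s_\lambda(x)|w|^2+H\big((w-z)\odot\nu(x)\big)\Big\}\ge0 .$$
The solutions whose limit we study are provided by the following result of \cite{BC}, which we quote in the form recorded in \cite[Theorem 4.1]{BL}. In it, $P_{-\K\nu}$ is the projection onto $-\K\nu$.

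\begin{theorem}[Babadjian--Crismale]\label{thm:BC}
There is a unique triple
$$u_\lambda\in W^{2,\infty}(0,T;L^2)\cap C^{0,1}([0,T];BD),\quad e_\lambda\in W^{1,\infty}(0,T;L^2),\quad p_\lambda\in C^{0,1}([0,T];\mathcal M(\Om)),$$
with $\sigma_\lambda:=\mathbf Ae_\lambda\in L^\infty(0,T;H(\Div,\Om))$ and $\sigma_\lambda\nu\in L^\infty(0,T;L^2(\partial\Om))$, which satisfies:
\begin{itemize}
\item $(u_\lambda,\dot u_\lambda,e_\lambda,p_\lambda)(0)=(u_0,v_0^\lambda,e_0^\lambda,p_0^\lambda)$ and $\ddot u_\lambda-\Div\sigma_\lambda=f$;
\item $Eu_\lambda(t)=e_\lambda(t)+p_\lambda(t)$ in $\Om$ and $\sigma_\lambda(t)\in\K$ a.e., for all $t$;
\item the flow rule in $\Om$, and $P_{-\K\nu}(s_\lambda\dot u_\lambda)+\sigma_\lambda\nu=0$ on $\partial\Om$;
\item for all $t$, the energy balance
\begin{equation}\label{eq:balance}
\mathcal E_\lambda(t)+\int_0^t\mathcal D_\lambda\,ds=\mathcal E_\lambda(0)+\int_0^t\!\!\int_\Om f\cdot\dot u_\lambda\,dx\,ds,
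\end{equation}
\end{itemize}
where
$$\mathcal E_\lambda:=\frac12\int_\Om\big(|\dot u_\lambda|^2+\mathbf Ae_\lambda:e_\lambda\big)dx,\qquad
\mathcal D_\lambda:=H(\dot p_\lambda)(\Om)+\int_{\partial\Om}\Big(\psi_\lambda(x,\dot u_\lambda)+\frac{|\sigma_\lambda\nu|^2}{2s_\lambda}\Big)d\Hn .$$
Moreover, the norms of $\ddot u_\lambda$ and $\dot e_\lambda$ in $L^\infty(0,T;L^2)$ are bounded independently of the boundary matrix. The bound depends on the initial data only through $\|u_0\|_{H^1}$, $\|v_0^\lambda\|_{H^2}$, $\|e_0^\lambda\|_{L^2}$, $\|\sigma_0^\lambda\|_{H(\Div,\Om)}$ and $\|p_0^\lambda\|_{L^2}$.
\end{theorem}

The third item will not be used.

\subsection{Derivation of the mixed boundary conditions}

\begin{theorem}\label{thm:main}
Assume $(H_1)$--$(H_5)$ and \eqref{eq:data}. Assume also $(H_\Sigma)$ or, more generally, \eqref{eq:D}. Then, as $\lambda\to\infty$,
$$\begin{cases}
u_\lambda\rightharpoonup u&\text{weakly* in }W^{2,\infty}(0,T;L^2(\Om;\R^n)),\\
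e_\lambda\rightharpoonup e,\ \ \sigma_\lambda\rightharpoonup\sigma:=\mathbf Ae&\text{weakly* in }W^{1,\infty}(0,T;L^2(\Om;\Ms)),\\
p_\lambda(t)\rightharpoonup p(t)&\text{weakly* in }\mathcal M(\Om;\Ms)\text{ for all }t\in[0,T],
\end{cases}$$
where $(u,e,p)$ is the unique triple with
\begin{gather*}
u\in W^{2,\infty}(0,T;L^2)\cap C^{0,1}([0,T];BD(\Om)),\qquad e\in W^{1,\infty}(0,T;L^2),\\
\sigma\in L^\infty(0,T;H(\Div,\Om)),\qquad p\in C^{0,1}([0,T];\mathcal M(\Om\cup\Gamma_D;\Ms))
\end{gather*}
which satisfies:
\begin{enumerate}
\item the initial conditions $(u,\dot u,e,p)(0)=(u_0,v_0,e_0,p_0)$ in $\Om$;
\item the kinematic compatibility $(u(t),e(t),p(t))\in\mathcal A_0$ for all $t$;
\item the equation of motion $\ddot u-\Div\sigma=f$ in $L^2(0,T;L^2)$;
\item the stress constraint $\sigma(t)\in\K$ a.e.\ in $\Om$, for all $t$;
\item the Neumann condition $\sigma(t)\nu=0$ on $\Gamma_N$, for a.e.\ $t$;
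\item the flow rule $H(\dot p(t))=[\sigma(t):\dot p(t)]$ in $\mathcal M(\Om\cup\Gamma_D)$, for a.e.\ $t$.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:density}, we may assume \eqref{eq:D}. Consider any triple with the above regularity satisfying (1)--(5). Write $L^t:=L_{\dot u(t),\dot e(t)}$, and define its energy $\mathcal E$ like $\mathcal E_\lambda$. Differentiating \eqref{eq:A0} in time shows that $(\dot u(t),\dot e(t),\dot p(t))\in\mathcal A_0$ for a.e.\ $t$. By Proposition \ref{prop:VI}, the flow rule (6) is thus equivalent to
\begin{equation}\label{eq:flow}
L^t(\tau)\le L^t(\sigma(t))\qquad\text{for a.e.\ }t\text{ and all }\tau\in\mathcal K_0 .
\end{equation}
Moreover, the equation of motion gives
\begin{equation}\label{eq:power}
L^t(\sigma(t))=\int_\Om f(t)\cdot\dot u(t)\,dx-\dot{\mathcal E}(t)\qquad\text{for a.e.\ }t.
\end{equation}
Identity \eqref{eq:power} also holds for $(u_\lambda,e_\lambda)$, with $L_\lambda^t:=L_{\dot u_\lambda(t),\dot e_\lambda(t)}$.

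\subsection{Weak compactness and the linear equations}

By Theorem \ref{thm:BC} and \eqref{eq:data}, $u_\lambda$ is bounded in $W^{2,\infty}(0,T;L^2)$ and $e_\lambda$ in $W^{1,\infty}(0,T;L^2)$. By the equation of motion, $\sigma_\lambda$ is bounded in $L^\infty(0,T;H(\Div,\Om))$. From any sequence $\lambda\to\infty$ we extract a subsequence along which they converge weakly* in these spaces, to $u$, $e$ and $\sigma=\mathbf Ae$. Then $u_\lambda(t)$, $\dot u_\lambda(t)$ and $e_\lambda(t)$ converge weakly in $L^2$ for every $t$. This gives (3), (4) and the initial conditions for $u$, $\dot u$ and $e$.

Differentiating \eqref{eq:balance} and using \eqref{eq:power}, we obtain
\begin{equation}\label{eq:diss}
\mathcal D_\lambda(t)=L^t_\lambda(\sigma_\lambda(t))\le C\qquad\text{for a.e.\ }t.
\end{equation}
In particular $\int_{\Gamma_N}|\sigma_\lambda(t)\nu|^2\,d\Hn\le2C/\lambda$, and (5) follows from the weak continuity of the normal trace. Also $|\dot p_\lambda(t)|(\Om)\le C/r$, so the maps $p_\lambda$ are uniformly bounded and uniformly Lipschitz in $\mathcal M(\Om)$. For every $t$, $p_\lambda(t)$ converges to $p(t):=Eu(t)-e(t)$ as a distribution, hence weakly* in $\mathcal M(\Om)$. It follows that $p(0)=p_0$, that $p$ is Lipschitz in $\mathcal M(\Om)$, and that $u$ is Lipschitz in $BD(\Om)$. We set $p(t):=-u(t)\odot\nu\,\Hn$ on $\Gamma_D$. Then (2) holds, and $p$ is Lipschitz in $\mathcal M(\Om\cup\Gamma_D)$ because the trace operator is bounded.

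\subsection{Flow rule}

Let $\tau\in\T$. Since $\tau$ takes values in $\K$,
$$\psi_\lambda(x,z)\ge\inf_{w\in\R^n}\Big\{\tfrac12s_\lambda|w|^2+\tau\nu\cdot(w-z)\Big\}=-\tau\nu\cdot z-\frac{|\tau\nu|^2}{2s_\lambda}.$$
For a.e.\ $t$ we have $E\dot u_\lambda(t)=\dot e_\lambda(t)+\dot p_\lambda(t)$ in $\Om$. As $\tau=0$ on $\Gamma_N$, formulas \eqref{eq:green} and \eqref{eq:diss} give
\begin{equation}\label{eq:key}
L_\lambda^t(\tau)=\int_\Om\tau:d\dot p_\lambda(t)-\int_{\partial\Om}\tau\nu\cdot\dot u_\lambda(t)\,d\Hn\le L_\lambda^t(\sigma_\lambda(t))+\frac1{2\lambda}\int_{\Gamma_D}|\tau\nu|^2\,d\Hn .
\end{equation}

Now let $\tau:(0,T)\to\T$ be measurable with finitely many values. We integrate \eqref{eq:key} in time and let $\lambda\to\infty$. We have $\mathcal E_\lambda(0)\to\mathcal E(0)$, and $\mathcal E(T)\le\liminf\mathcal E_\lambda(T)$ by weak convergence. Hence, by \eqref{eq:power},
$$\int_0^TL^t(\tau(t))\,dt\le\mathcal E(0)-\mathcal E(T)+\int_0^T\!\!\int_\Om f\cdot\dot u\,dx\,dt=\int_0^TL^t(\sigma(t))\,dt .$$
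By \eqref{eq:D}, this extends to every $\tau\in L^1(0,T;H(\Div,\Om))$ with values in $\mathcal K_0$. Given $\tau_0\in\mathcal K_0$, take $\tau(t)=\tau_0$ on the set where $L^t(\tau_0)>L^t(\sigma(t))$, and $\tau(t)=\sigma(t)$ elsewhere. The inequality shows that this set is negligible. Letting $\tau_0$ range over a countable dense subset of $\mathcal K_0$, we obtain \eqref{eq:flow}, and hence (6).

\subsection{Uniqueness}

Let $(u_i,e_i,p_i)$, $i=1,2$, satisfy (1)--(6). Write \eqref{eq:flow} for each solution, with $\tau$ the stress of the other, and add. Since $\Div(\sigma_1-\sigma_2)=\ddot u_1-\ddot u_2$, the result is
$$\frac{d}{dt}\,\frac12\int_\Om\Big(|\dot u_1-\dot u_2|^2+\mathbf A(e_1-e_2):(e_1-e_2)\Big)dx\le0\qquad\text{for a.e.\ }t.$$
The initial conditions then give $e_1=e_2$ and $u_1=u_2$, and (2) gives $p_1=p_2$. The limit found above therefore does not depend on the subsequence, and the whole family converges. This proves Theorem \ref{thm:main}.\qed

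\begin{thebibliography}{99}

\bibitem{AG} C. Amrouche and V. Girault, \emph{Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension}, Czechoslovak Math. J. \textbf{44} (1994), 109--140.

\bibitem{AL} G. Anzellotti and S. Luckhaus, \emph{Dynamical evolution of elasto-perfectly plastic bodies}, Appl. Math. Optim. \textbf{15} (1987), 121--140.

\bibitem{Bab} J.-F. Babadjian, \emph{Traces of functions of bounded deformation}, Indiana Univ. Math. J. \textbf{64} (2015), 1271--1290.

\bibitem{BC} J.-F. Babadjian and V. Crismale, \emph{Dissipative boundary conditions and entropic solutions in dynamical perfect plasticity}, J. Math. Pures Appl. (9) \textbf{148} (2021), 75--127.

\bibitem{BL} J.-F. Babadjian and R. Llerena, \emph{Mixed boundary conditions as limits of dissipative boundary conditions in dynamic perfect plasticity}, J. Convex Anal. \textbf{30} (2023), 81--110. Statements are numbered as in arXiv:2202.07400.

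\bibitem{BM} J.-F. Babadjian and C. Mifsud, \emph{Hyperbolic structure for a simplified model of dynamical perfect plasticity}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 761--815.

\bibitem{BMo} J.-F. Babadjian and M. G. Mora, \emph{Approximation of dynamic and quasi-static evolution problems in elasto-plasticity by cap models}, Quart. Appl. Math. \textbf{73} (2015), 265--316.

\bibitem{DMDSM} G. Dal Maso, A. DeSimone and M. G. Mora, \emph{Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 237--291.

\bibitem{DS} E. Davoli and U. Stefanelli, \emph{Dynamic perfect plasticity as convex minimization}, SIAM J. Math. Anal. \textbf{51} (2019), 672--730.

\bibitem{Do} P. Doktor, \emph{On the density of smooth functions in certain subspaces of Sobolev space}, Comment. Math. Univ. Carolin. \textbf{14} (1973), 609--622.

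\bibitem{DL} G. Duvaut and J.-L. Lions, \emph{Inequalities in mechanics and physics}, Springer, Berlin, 1976.

\bibitem{FG} G. A. Francfort and A. Giacomini, \emph{Small-strain heterogeneous elastoplasticity revisited}, Comm. Pure Appl. Math. \textbf{65} (2012), 1185--1241.

\bibitem{GS} C. Goffman and J. Serrin, \emph{Sublinear functions of measures and variational integrals}, Duke Math. J. \textbf{31} (1964), 159--178.

\bibitem{J} C. Johnson, \emph{Existence theorems for plasticity problems}, J. Math. Pures Appl. (9) \textbf{55} (1976), 431--444.

\bibitem{KT} R. Kohn and R. Temam, \emph{Dual spaces of stresses and strains, with applications to Hencky plasticity}, Appl. Math. Optim. \textbf{10} (1983), 1--35.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 427--455.

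\bibitem{Li} M. W. Licht, \emph{Smoothed projections and mixed boundary conditions}, Math. Comp. \textbf{88} (2019), 607--635.

\bibitem{Tem} R. Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
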